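\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Holomorphic eigenfunctions: an elementary construction]{An elementary construction of the
holomorphic eigenfunctions of the dispersionless Kadomtsev--Petviashvili vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral transform for the dispersionless Kadomtsev--Petviashvili equation is built on two
eigenfunctions of the vector field $\partial_y+\lambda\partial_x-u_x\partial_\lambda$ which depend
holomorphically on $\lambda$. Grinevich and Santini proved that they exist for $|\Im\lambda|>C_0$,
using the $L^p$ theory of the Beltrami equation and expansions at spatial infinity.

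We give a short proof which needs neither. It consists of one contraction, one geometric series
and Rouch\'e's theorem. It applies to a wider class of potentials, gives a smaller $C_0$, and also
yields uniqueness.
\end{abstract}

\section{Introduction}

The Lax pair of the dispersionless Kadomtsev--Petviashvili (dKP) equation
$(u_t+uu_x)_x+u_{yy}=0$ is made of two vector fields \cite{Kri}, \cite{Zak}. At a fixed time, the
first of them gives the spectral problem
\beq
\label{eq:vf}
\hat L_1\Psi\equiv\Psi_y+\lambda\Psi_x-u_x(x,y)\Psi_\lambda=0,\qquad (x,y)\in\RR^2,\quad\lambda\in\CC.
\eeq
The formal solution of the dKP Cauchy problem by Manakov and Santini \cite{MS1} requires two
solutions of (\ref{eq:vf}), holomorphic in $\lambda$, such that
\beq
\label{eq:norm}
\Psi_1-\lambda\to0,\qquad \Psi_2-(x-\lambda y)\to0\qquad\mbox{as}\ \ x^2+y^2\to\infty.
\eeq

Grinevich and Santini \cite{GS} constructed these solutions far from the real $\lambda$ axis.
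Their result (see Proposition~1 and Section~9 of the arXiv version) is the following. Suppose that
$u\in H^4(\RR^2)$, and that $u$ and $(x+iy)^3u$ lie in $W^{2,q}(\RR^2)$ for all $q$ close to $2$.
Then $\Psi_1$, $\Psi_2$ exist and are holomorphic in the half-planes
\beq
\label{eq:GS}
|\Im\lambda|\ge(1+C)\sqrt{\frac{2\alpha_4\|u\|_{H^4}}{C}},\qquad 0<C<\frac12,
\eeq
where $\alpha_4$ is the constant in $\|fg\|_{H^4}\le\alpha_4\|f\|_{H^4}\|g\|_{H^4}$. The later
papers \cite{MS2}, \cite{GSW} quote \cite{GS} for this fact, and we know of no other proof.

In this paper we prove the following statement, in which the Fourier transform is normalized by
$f(x,y)=\iint\hat f(p)e^{i(p_xx+p_yy)}d^2p$.

\begin{theorem}
\label{th:main}
Let the real or complex potential $u$ satisfy
\beq
\label{eq:hyp}
(1+|p|)\,\hat u\in L^1(\RR^2),\qquad \widehat{yu_x}\in L^1(\RR^2)\cap L^\infty(\RR^2),
\eeq
and let $C_0>\sqrt{6\|\hat u\|_{L^1}}$. Then on $\RR^2\times\{|\Im\lambda|>C_0\}$ there is exactly
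one pair of $C^1$ solutions $\Psi_1$, $\Psi_2$ of (\ref{eq:vf}) which are holomorphic in $\lambda$
and satisfy (\ref{eq:norm}) locally uniformly in $\lambda$.
\end{theorem}

Theorem~\ref{th:main} contains the result of \cite{GS}. We check in the Appendix that the
hypotheses of \cite{GS} imply (\ref{eq:hyp}), and that our half-planes contain (\ref{eq:GS}).

The passage to a complex Hopf equation and its solution by iteration are taken from \cite{GS},
where the link between (\ref{eq:vf}) and the Hopf equation is traced to Kupershmidt and Manin
\cite{KM}. The series of Section~\ref{sec:linear} is a variant of the classical Neumann series for
the Beltrami equation \cite{Vekua}, which was applied to the Pavlov vector field in \cite{GSW}.
Bounding a Green's operator through the local integrability of its symbol is a familiar device in
the direct problem for KP-II (see \cite{W}), and it also occurs in \cite{GS}. What is new here is
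the choice of the unknown for $\Psi_2$, explained in the next section, together with spaces in
which decay and holomorphy come with the solution. No result of these papers is used in the proof.

\section{Reduction to two equations in the plane}

Let $\Lambda(x,y,k)$ be a family of $C^1$ solutions of the complex Hopf equation
\beq
\label{eq:hopf}
\Lambda_y+\Lambda\Lambda_x=-u_x.
\eeq
For fixed $k$, consider the vector field $V=\partial_y+\Lambda\partial_x$ in the plane.

\begin{lemma}
\label{lem:chain}
\begin{enumerate}
\item If $\Psi(x,y,\lambda)$ is $C^1$ and holomorphic in $\lambda$, then
$$
V\bigl[\Psi(x,y,\Lambda)\bigr]=(\hat L_1\Psi)(x,y,\Lambda).
$$
\item We have $V(x-\Lambda y+\chi)=0$ for any $C^1$ solution $\chi$ of
\beq
\label{eq:lin}
\chi_y+\Lambda\chi_x=-yu_x.
\eeq
\end{enumerate}
\end{lemma}

\begin{proof}
Equation (\ref{eq:hopf}) says that $V\Lambda=-u_x$. The first part is therefore the chain rule.
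The second follows from $V(x-\Lambda y)=\Lambda-\Lambda-yV\Lambda=yu_x$.
\end{proof}

Thus $k$ and $x-\Lambda y+\chi$ become eigenfunctions of $\hat L_1$ as soon as $k$ can be expressed
through $\lambda=\Lambda(x,y,k)$.

The main saving comes from taking $x-\Lambda y$, rather than $x-ky$, as the leading term of the
second eigenfunction. In \cite{GS} this eigenfunction is recovered from a linearly growing
solution of the linearized Hopf equation. Decaying quantities are then multiplied by growing ones,
so their rates of decay must be found. This is done there with $L^p$ bounds for singular integrals,
a quasiconformal change of coordinates and expansions at infinity. In (\ref{eq:lin}) the growing
factor $y$ multiplies only the given function $u_x$. No rate of decay of $\Lambda-k$ is needed.

\section{An outline of the construction}

Put $r=C_0/3$ and $\Omega=\{k\in\CC:|\Im k|>2r\}$. There are three steps.
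\begin{enumerate}
\item For $k\in\Omega$, a contraction gives a solution $\Lambda=k+\phi$ of (\ref{eq:hopf}) with
$|\phi|\le r$.
\item A geometric series gives a solution $\chi$ of (\ref{eq:lin}).
\item For $|\Im\lambda|>3r$, Rouch\'e's theorem solves $\Lambda(x,y,k)=\lambda$ for $k$.
\end{enumerate}
Both $\phi$ and $\chi$ are uniform limits of functions holomorphic in $k$, so we never have to
study their derivatives in $k$ or $\bar k$. Both have integrable Fourier transforms, so they
vanish at infinity.

\section{Notation and two Fourier multipliers}

By assumption $\|\hat u\|_{L^1}<\frac32r^2$. Let $A$ and $B$ be the Banach spaces of functions on
$\RR^2$ with finite norms
$$
\|f\|_A=\iint(1+\delta|p|)\,|\hat f(p)|\,d^2p,\qquad
\|f\|_B=\|\hat f\|_{L^1}+\|\hat f\|_{L^\infty}.
$$
(A small weight on derivatives is used in the same spirit in the Appendix of \cite{GS}.) By
(\ref{eq:hyp}), we can fix $\delta\in(0,1]$ so that
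\beq
\label{eq:data}
\|u\|_A\le\tfrac32r^2,\qquad yu_x\in B.
\eeq
Since $\widehat{fg}=\hat f*\hat g$ and $1+\delta|p+p'|\le(1+\delta|p|)(1+\delta|p'|)$, we have
\beq
\label{eq:prod}
\|fg\|_A\le\|f\|_A\|g\|_A,\qquad\|fg\|_B\le\|f\|_A\|g\|_B.
\eeq

A function $f\in A$ is $C^1$, with $|f|\le\|f\|_A$ and $|\nabla f|\le\delta^{-1}\|f\|_A$. It
vanishes at infinity by the Riemann--Lebesgue lemma. Consequently, a holomorphic map
$\Omega\to A$ is a $C^1$ function of $(x,y,k)$, holomorphic in $k$. This function tends to zero as
$x^2+y^2\to\infty$ uniformly for $k$ in compact subsets of $\Omega$, because the image of such a
subset is compact in $A$.

For $\Im k\ne0$ put $D_k=\partial_y+k\partial_x$, and define $G_k$ and $T_k$ by
$$
\widehat{G_kf}=\frac{\hat f}{i(p_y+kp_x)},\qquad\widehat{T_kf}=\frac{p_x\,\hat f}{p_y+kp_x}.
$$
Comparing symbols, we see that $D_kG_k=1$, $\partial_xG_k=T_k$ and $D_kT_k=\partial_x$.

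\begin{lemma}
\label{lem:mult}
The operator $T_k$ has norm at most $1/|\Im k|$ on $A$ and on $B$. The operator $G_k:B\to A$ is
bounded. Both are holomorphic in $k$ in the operator norm.
\end{lemma}

\begin{proof}
The first claim follows from
\beq
\label{eq:symbol}
|p_y+kp_x|\ge|\Im k|\,|p_x|.
\eeq
The real-linear map $p\mapsto p_y+kp_x$ is injective, so $|p_y+kp_x|\ge c_k|p|$ with $c_k>0$.
Separating $|p|<1$ from $|p|\ge1$, we obtain
$$
c_k\|G_kf\|_A\le\iint\Bigl(\frac1{|p|}+\delta\Bigr)|\hat f|\,d^2p
\le2\pi\|\hat f\|_{L^\infty}+2\|\hat f\|_{L^1}.
$$
Finally, for $|k-k_0|<|\Im k_0|$ the operator $Q=\sum_{n\ge0}(k_0-k)^nT_{k_0}^n$ multiplies $\hat f$
by $(p_y+k_0p_x)/(p_y+kp_x)$. Hence $T_k=T_{k_0}Q$ and $G_k=G_{k_0}Q$ are convergent power series
in $k-k_0$.
\end{proof}

\section{Solving the Hopf equation}

\begin{prop}
\label{prop:hopf}
There is a holomorphic map $\phi:\Omega\to A$ such that $\|\phi\|_A\le r$ and $\Lambda=k+\phi$
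solves (\ref{eq:hopf}).
\end{prop}

\begin{proof}
For $k\in\Omega$ let $F_k(f)=-T_k\bigl(u+\frac12f^2\bigr)$. If $\|f\|_A,\|g\|_A\le r$, then
(\ref{eq:data}), (\ref{eq:prod}) and Lemma~\ref{lem:mult} give
$$
\|F_k(f)\|_A\le\frac{\frac32r^2+\frac12r^2}{2r}=r,
$$
$$
\|F_k(f)-F_k(g)\|_A\le\frac{\|f+g\|_A\|f-g\|_A}{4r}\le\frac12\|f-g\|_A.
$$
So the iterates $\phi_0=0$, $\phi_{n+1}=F_k(\phi_n)$ converge, uniformly in $k\in\Omega$, to a
fixed point $\phi$ with $\|\phi\|_A\le r$. Each iterate is holomorphic in $k$, and therefore so is
$\phi$. Applying $D_k$ to $\phi=F_k(\phi)$ gives $\phi_y+k\phi_x=-u_x-\phi\phi_x$, which is
(\ref{eq:hopf}).
\end{proof}

\section{Solving the linear equation}
\label{sec:linear}

\begin{prop}
\label{prop:lin}
There is a holomorphic map $\chi:\Omega\to A$ which solves (\ref{eq:lin}).
\end{prop}

\begin{proof}
By (\ref{eq:prod}) and Lemma~\ref{lem:mult}, the operator $h\mapsto\phi\,T_kh$ on $B$ is
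holomorphic in $k\in\Omega$ and has norm at most $1/2$. Hence
$$
h=-\sum_{n\ge0}(-\phi\,T_k)^n(yu_x)
$$
is a holomorphic map $\Omega\to B$, and $h+\phi\,T_kh=-yu_x$. Then $\chi=G_kh$ is a holomorphic map
$\Omega\to A$, and
$$
\chi_y+\Lambda\chi_x=D_k\chi+\phi\chi_x=h+\phi\,T_kh=-yu_x.\qedhere
$$
\end{proof}

\section{From the equations in the plane to the eigenfunctions}

We now prove Theorem~\ref{th:main}.

\subsection*{Existence}
Fix $(x,y)$ and $\lambda$ with $|\Im\lambda|>3r$, and consider the equation
\beq
\label{eq:root}
k-\lambda+\phi(x,y,k)=0,\qquad k\in\Omega.
\eeq
All its roots satisfy $|k-\lambda|\le r$. Choose $\rho$ with $r<\rho<|\Im\lambda|-2r$. The disc
$|k-\lambda|\le\rho$ lies in $\Omega$, and $|\phi|<|k-\lambda|$ on its boundary. By Rouch\'e's
theorem, (\ref{eq:root}) has exactly one root, and this root is simple. Call it
$\Psi_1(x,y,\lambda)$. By the implicit function theorem, $\Psi_1$ is $C^1$ and holomorphic in
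$\lambda$. The same is then true of
$$
\Psi_2(x,y,\lambda)=x-\lambda y+\chi\bigl(x,y,\Psi_1(x,y,\lambda)\bigr).
$$

To check (\ref{eq:vf}) at a point $(x_0,y_0,\lambda_0)$, fix $k=\Psi_1(x_0,y_0,\lambda_0)$, so that
$\Lambda(x_0,y_0,k)=\lambda_0$. For $(x,y)$ near $(x_0,y_0)$ we have $|\Im\Lambda(x,y,k)|>3r$, and
the uniqueness of the root gives
$$
\Psi_1(x,y,\Lambda)=k,\qquad\Psi_2(x,y,\Lambda)=x-\Lambda y+\chi.
$$
Both right-hand sides are annihilated by $V$. By Lemma~\ref{lem:chain},
$\hat L_1\Psi_1=\hat L_1\Psi_2=0$ at $(x_0,y_0,\lambda_0)$.

To check (\ref{eq:norm}), write
$$
\Psi_1-\lambda=-\phi(x,y,\Psi_1),\qquad\Psi_2-(x-\lambda y)=\chi(x,y,\Psi_1).
$$
If $\lambda$ stays in a compact subset of $\{|\Im\lambda|>3r\}$, then $\Psi_1$ stays in its closed
$r$-neighbourhood, which is a compact subset of $\Omega$. On that set $\phi$ and $\chi$ tend to
zero uniformly as $x^2+y^2\to\infty$. This completes the proof of existence, and with it the
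proof of the theorem of \cite{GS}, given the comparison in the Appendix.

\subsection*{Uniqueness}
We use the standard cut-off proof of Liouville's theorem. Let $\Psi$ be the difference of two
eigenfunctions with the same normalization. Fix $k$ with $|\Im k|>4r$ and put
$w=\Psi(x,y,\Lambda(x,y,k))$. Then $Vw=0$ by Lemma~\ref{lem:chain}, and $w\to0$ at infinity.

For compactly supported $f\in C^1$, Plancherel's theorem and (\ref{eq:symbol}) give
$$
2r\|f_x\|_{L^2}\le\|D_kf\|_{L^2}\le\|Vf\|_{L^2}+r\|f_x\|_{L^2}.
$$
Take $f=\zeta_Rw$, where $\zeta_R=\zeta(x/R,y/R)$ and $\zeta\in C_0^\infty$ equals $1$ on the unit
disc. Then $Vf=w\,V\zeta_R$. The function $V\zeta_R$ vanishes for $x^2+y^2<R^2$, and its $L^2$
norm is bounded independently of $R$. Hence $\|(\zeta_Rw)_x\|_{L^2}\to0$ as $R\to\infty$. It
follows that $w_x=0$, and so $w=0$.

If $|\Im\lambda|>5r$, we may take $k=\Psi_1(x,y,\lambda)$, which gives $\Psi(x,y,\lambda)=0$. By
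analytic continuation in $\lambda$, $\Psi\equiv0$ in both half-planes. \qed

\section{Appendix. Potentials in Sobolev spaces}

Here we compare Theorem~\ref{th:main} with the statement of \cite{GS}. As in that paper, the norm
of $H^l$ is a multiple of $\|(1+|p|^2)^{l/2}\hat f\|_{L^2}$. Only the exponent $q=2$ of its
hypotheses is needed.

\begin{lemma}
\label{lem:sob}
Let $u\in H^4$ and $(x+iy)^3u\in H^2$. Then (\ref{eq:hyp}) holds, and
$\|\hat u\|_{L^1}\le\alpha_4\|u\|_{H^4}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(1+|p|)^{l-2}\hat f\in L^1$ for $f\in H^l$. This gives the
first condition in (\ref{eq:hyp}). For the second it suffices to show that $yu_x\in L^1\cap H^2$.

Put $m=1+|x|+|y|$. Outside the unit disc, $(x+iy)^{-3}$ and its derivatives are $O(m^{-3})$. So
the Leibniz rule gives $m^3\partial^\beta u\in L^2$ for $|\beta|\le2$. In particular,
$|yu_x|\le m^{-2}\cdot m^3|u_x|$ is integrable. For $f=\partial^\beta u$ with $|\beta|\le2$, the
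Fourier transform in $x$ alone and the Cauchy--Schwarz inequality give
$$
\|yf_x\|_{L^2}^2\le\|y^2f\|_{L^2}\|f_{xx}\|_{L^2}<\infty.
$$
Hence $yu_x\in H^2$.

Finally, define $g$ by $\hat g=|\hat u|$. Then $\|g\|_{H^4}=\|u\|_{H^4}$ and
$g(0,0)=\|\hat u\|_{L^1}$. Evaluation at the origin is bounded on $H^4$, so
$$
g(0,0)^n\le c\,\|g^n\|_{H^4}\le c\,\alpha_4^{n-1}\|u\|_{H^4}^n
$$
with $c$ independent of $n$. Take $n$-th roots and let $n\to\infty$.
\end{proof}

For $0<C<1/2$ we have $2(1+C)^2/C>9$. So for $u\not\equiv0$ the right-hand side of (\ref{eq:GS})
exceeds $3\sqrt{\alpha_4\|u\|_{H^4}}$. By Lemma~\ref{lem:sob}, this number is an admissible value
of $C_0$ in Theorem~\ref{th:main}, as is every number greater than $\sqrt{6\alpha_4\|u\|_{H^4}}$.
For $u\equiv0$ the eigenfunctions are $\lambda$ and $x-\lambda y$.

\end{document}
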